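\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\MC}{\mathrm{MC}}

\title{Rapid Mixing and Hardness in the Sparse Hardcore Model:\\ Trees Are Not the Worst Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under a bound on the maximum degree, the complexity of the hardcore model is decided on a tree, and short cycles never move the threshold. Chen, Liu and Yin showed that this remains true for bipartite graphs with a degree bound on one side only. We show that it fails for the next natural class of graphs, those of bounded degeneracy.

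Let $k$ be a large constant and let the fugacity be $\lambda=0.85/k$. On every $k$-degenerate graph without $4$-cycles, whatever its maximum degree, the Glauber dynamics has the optimal spectral gap $\Omega(1/n)$ and the partition function has an FPRAS. On triangle-free $k$-degenerate graphs, the partition function cannot be approximated within an exponential factor unless $\mathrm{NP}=\mathrm{RP}$. On bipartite ones, the Glauber dynamics can take exponential time.

Every hard instance has a cover, larger only by a constant factor, that lies in the easy class. So the computational threshold of the hardcore model is not determined by the universal cover, even for a class of graphs closed under subgraphs and covers. The mixing result combines a Bochner identity with Poisson approximation. The hard instances are layered graphs whose complete bipartite blocks create phase coexistence before any locally tree-like graph can.
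\end{abstract}

\tableofcontents

\section{Introduction}

Let $G=(V,E)$ be a graph with a fugacity $\lambda_v>0$ at each vertex. The \emph{hardcore model} is the distribution on independent sets $I$ of $G$ given by
\[
\mu(I)=\frac{1}{Z(G)}\prod_{v\in I}\lambda_v,
\]
where $Z(G)$ is the \emph{partition function}. When all fugacities are equal we write $\lambda$ for their value.

For graphs of maximum degree $\Delta$, the complexity of approximating $Z(G)$ changes at $\lambda_c(\Delta)=(\Delta-1)^{\Delta-1}/(\Delta-2)^{\Delta}$, the uniqueness threshold of the $\Delta$-regular tree. Below it there are efficient algorithms on all such graphs~\cite{Wei06,ALO20,CLV21}. Above it the problem is NP-hard~\cite{Sly10,SS14,GSV16}, and the hard instances are built from locally tree-like gadgets. In this sense trees are the worst case.

This principle reaches beyond the maximum degree. Extending work of Liu and Lu~\cite{LL15}, Chen, Liu and Yin~\cite{CLY23} proved that $\lambda_c(\Delta)$ is still the threshold for bipartite graphs in which only one side has degrees at most $\Delta$. Their aim was to find the limit of high-temperature algorithms, and the answer was again a condition on trees. One may then hope for a general theorem:

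\begin{quote}
\emph{Take a class of graphs closed under subgraphs and covers. If the hardcore model is tractable on its locally tree-like members, at all fugacities up to $\lambda$, is it tractable on the whole class?}
\end{quote}

We show that the answer is no. The class is a standard one. A graph is \emph{$k$-degenerate} if it has an acyclic orientation with all out-degrees at most $k$. A bipartite graph with degrees at most $k$ on one side is the special case in which no directed path has two arcs. Degeneracy is the one-sided degree bound of~\cite{CLY23} with arbitrarily many layers.

\paragraph{Rapid mixing without short cycles:}
If any two vertices have $o(k)$ common neighbors, the Glauber dynamics on a $k$-degenerate graph has optimal spectral gap up to fugacity $(c_\star-o(1))/k$, where
\begin{equation}\label{eq:cstar}
c_\star:=\frac{\sqrt2-1}{2}\,\e^{\sqrt2}=0.85188\ldots
\end{equation}
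No bound on the maximum degree is needed.

\paragraph{Hardness with short cycles:}
Once $4$-cycles are allowed, the problem is NP-hard at fugacity $c/k$ for every $c>0.849$ and all large $k$. The two ranges overlap. Short cycles therefore strictly lower the computational threshold.

\paragraph{What is not proved:}
The separation is numerically small and needs large $k$. We do not find the exact threshold for all $k$-degenerate graphs. We also do not settle the question behind~\cite{CLY23}, whether counting independent sets in bipartite graphs (\#BIS) has an FPRAS.

\section{Main results and technical overview}

Throughout, $n$ is the number of vertices. The main theorem puts both behaviors at one fugacity.

\begin{theorem}\label{thm:main}
For every sufficiently large integer $k$, the following hold with $\lambda=0.85/k$.
\begin{enumerate}
\item On every $k$-degenerate graph without $4$-cycles, and for all fugacities $\lambda_v\le\lambda$, the Glauber dynamics has spectral gap at least $1/(3000n)$. There is an FPRAS for the partition function on these graphs.
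\item Unless $\mathrm{NP}=\mathrm{RP}$, there is no FPRAS at fugacity $\lambda$ on triangle-free $k$-degenerate graphs of bounded degree.
\item There are arbitrarily large bipartite $k$-degenerate graphs of bounded degree on which the Glauber dynamics at fugacity $\lambda$ has mixing time $\exp(\Omega(n))$.
\end{enumerate}
\end{theorem}

A \emph{cover} of $G$ is a graph with a surjective homomorphism to $G$ that is bijective on every neighborhood. Each component of a cover has the same universal cover as the component beneath it.

\begin{corollary}\label{cor:cover}
Every graph in parts 2 and 3 of Theorem~\ref{thm:main} has a cover with $O_k(n)$ vertices to which part 1 applies. Consider any property of $(G,\lambda)$ that depends only on $\lambda$ and the universal covers of the components of $G$. If it holds for all graphs in part 1 at $\lambda=0.85/k$, then it does not imply rapid mixing, and it does not imply an FPRAS unless $\mathrm{NP}=\mathrm{RP}$.
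\end{corollary}

Note that the easy class contains every subgraph of every such cover, at all smaller fugacities. The corollary is therefore not an effect of a finely tuned fugacity.

The positive part holds in a weighted form. For an oriented graph, $N^+(u)$ and $N^-(u)$ are the out- and in-neighborhoods of $u$. We write $N[u]$ for the closed neighborhood and $\lambda(S)=\sum_{v\in S}\lambda_v$. Let $\gamma$ be the spectral gap of the continuous-time dynamics, defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:mix}
Let $\delta\in(0,1)$ and $0<\theta\le\delta/600$. Suppose that $G$ has an orientation, not necessarily acyclic, such that
\[
\lambda(N^+(u))\le(1-\delta)c_\star\quad\text{for all }u,
\qquad
\lambda(N[u]\cap N[x])\le\theta\quad\text{for all }u\ne x.
\]
Then $\gamma\ge\delta/6$.
\end{theorem}

\begin{theorem}\label{thm:hard}
For every $c>0.849$ there is $k_0$ such that for every $k\ge k_0$ and $\lambda=c/k$ there are $\xi>0$ and $\Delta$ with the following properties.
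\begin{enumerate}
\item Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm approximates $Z(G)$ within a factor $\e^{\xi n}$ on triangle-free $k$-degenerate graphs of maximum degree at most $\Delta$.
\item There are arbitrarily large bipartite $k$-degenerate graphs of maximum degree at most $\Delta$ on which the mixing time is $\exp(\Omega(n))$.
\end{enumerate}
\end{theorem}

\begin{remark}
The following heuristic explains $c_\star$ and is not used in the proofs. In a layered, locally tree-like graph of large degree, let each vertex have on average $a$ occupied out-neighbors and $b$ occupied in-neighbors. A vertex is then occupied with probability about $\lambda\e^{-a-b}$, so $\lambda k=a\e^{a+b}$. The linearized recursion across the layers has norm $2\sqrt{ab}$. The minimum of $a\e^{a+b}$ subject to $4ab=1$ is $c_\star$.
\end{remark}

\subsection{Rapid mixing from a one-vertex inequality}\label{sec:overview-mix}

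For an independent set $I$, let $r_v(I)=\lambda_v\one[I\cap N[v]=\varnothing]$ be the rate at which $v$ is added. When $r_v(I)>0$, write $\nabla_vf(I)=f(I+v)-f(I)$. Terms with a vanishing rate are read as zero. Let $\E^u$ denote expectation under $\mu$ conditioned on $I\cap N[u]=\varnothing$, and set
\[
\Gamma_ug:=\sum_{x\notin N[u]}r_x(\nabla_xg)^2 .
\]
We start from a Bochner identity for the generator $\cL$, of the type introduced in~\cite{BCDP06}.

\begin{lemma}\label{lem:bochner}
For every function $f$, with $g_u=\nabla_uf$,
\[
\E[(\cL f)^2]=\sum_u\E\big[r_u\big((1+r_u)g_u^2+\Gamma_ug_u\big)\big]+2\sum_{u\to v}\E[r_ur_vg_ug_v].
\]
\end{lemma}

The last sum is the only term that can be negative. We split each of its summands between the two ends of the arc, with a weight that depends on the configuration. Define
\[
a_v:=\sum_{y\in N^+(v)}r_y,\qquad b_v:=\sum_{w\in N^-(v)}r_w,\qquad \omega_v:=\frac{b_v}{1-X(a_v)}.
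\]
The potential $X$ is defined on $[0,c_\star]$ by
\begin{equation}\label{eq:X}
X(a):=\frac12+\kappa(a-a_\star)-\frac35(a-a_\star)^2,\qquad \kappa:=\sqrt2-1,\quad a_\star:=\frac\kappa2 .
\end{equation}
A vertex with a large value of $b_v$ passes a large charge to its in-neighbors. But such a vertex is rarely available, and it is blocked quickly when it is. The next lemma uses the term $\Gamma_u$ to turn this into an inequality.

\begin{lemma}\label{lem:local}
Under the hypotheses of Theorem~\ref{thm:mix}, for every vertex $u$ and every function $g$,
\[
\E^u\Big[g^2\Big(\sum_{v\in N^+(u)}r_v\omega_v-X(a_u)\Big)\Big]\le\E^u[\Gamma_ug]-\Big(\frac\delta3-91\theta\Big)\E^u[g^2].
\]
\end{lemma}

Both lemmas are proved in Section~\ref{sec:mix}.

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
If $u\to v$ and $r_ur_v>0$, then $\omega_v>0$ and $2|g_ug_v|\le\omega_vg_u^2+g_v^2/\omega_v$. For a fixed $v$, the sum of $r_u/\omega_v$ over these arcs is at most $1-X(a_v)$. Dropping the terms $r_u^2g_u^2$ from Lemma~\ref{lem:bochner} gives
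\[
\E[(\cL f)^2]\ge\sum_u\E\Big[r_u\Big(\Gamma_ug_u+g_u^2\Big(X(a_u)-\sum_{v\in N^+(u)}r_v\omega_v\Big)\Big)\Big].
\]
Since $\E[r_u\,\cdot\,]=\E[r_u]\,\E^u[\,\cdot\,]$, Lemma~\ref{lem:local} bounds this below by
\[
\Big(\frac\delta3-91\theta\Big)\sum_u\E[r_ug_u^2]\ge\frac\delta6\,\E[f\cdot(-\cL f)].
\]
Taking $f$ to be a nonconstant eigenfunction shows $\gamma\ge\delta/6$.
\end{proof}

\subsection{Phase coexistence in block systems}\label{sec:overview-hard}

The hard instances consist of \emph{blocks}, which are sets of $\Theta(k)$ vertices with a common out-neighborhood. The out-neighbors of a block help each other. Once one of them is occupied, the block is empty and no longer obstructs the rest. A cover without $4$-cycles loses this feedback. We describe such graphs by a finite-dimensional function. Let $H(t)=-t\log t-(1-t)\log(1-t)$.

\begin{definition}\label{def:system}
A \emph{block system} consists of a totally ordered finite set $T$ of \emph{types} and, for each $i\in T$:
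\begin{itemize}
\item a \emph{multiplicity} $\nu_i>0$ and a \emph{mass} $z_i>0$;
\item a list $P_i$ of pairs $(j,\pi)$ with $j<i$ and $\pi\in(0,1]$, where repetitions are allowed.
\end{itemize}
Its \emph{free energy} at $x\in[0,1]^T$ is
\[
\Phi(x):=\sum_{i\in T}\nu_i\Big(H(x_i)+x_i\log\big(\e^{z_iq_i(x)}-1\big)\Big),
\qquad q_i(x):=\prod_{(j,\pi)\in P_i}(1-\pi x_j),
\]
with $0\log0=0$ and $\log0=-\infty$. The \emph{load} of type $j$ is the sum of $\pi z_i\nu_i/\nu_j$ over all $i$ and all entries $(j,\pi)$ of $P_i$. The system is \emph{$K$-bounded} if all $\nu_i,z_i$ lie in $[1/K,K]$ and every list has at most $K$ entries.
\end{definition}

The function $\Phi$ is upper semicontinuous, so it attains its maximum. The load plays the role of $\lambda$ times the out-degree. A \emph{ladder} is a system with types $0,\dots,\ell$ and $\nu_i=\rho^i$ for some $\rho>0$, in which $P_0$ is empty and, for $i\ge1$, $P_i$ consists of three copies of $(i-1,1)$.

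\begin{lemma}\label{lem:coexist}
There is a ladder with all loads below $0.8485$ such that all maximizers of $\Phi$ lie in $(0,1)^{\ell+1}$, and two of them differ in coordinate $0$.
\end{lemma}

This is the step that beats $c_\star$. It is proved in Section~\ref{sec:coexist}.

\begin{definition}\label{def:graph}
Given a block system, $\lambda=c/k$ and an integer $N$, the \emph{realization} is the following random graph. Type $i$ has $M_i=\lceil\nu_iN\rceil$ blocks of $n_i=\lfloor z_i/\lambda\rfloor$ vertices each.
\begin{enumerate}
\item For each vertex $v$ of type $i$ and each entry $(j,\pi)$ of $P_i$, independently with probability $\pi$, the vertex $v$ \emph{picks} a uniformly random block of type $j$ and is joined to all its vertices.
\item The vertices of every block that was picked more than $k$ times are deleted.
\end{enumerate}
A block is \emph{active} for an independent set if it meets that set. The \emph{profile} of the set is the vector $(s_i/M_i)_{i\in T}$, where $s_i$ is the number of active blocks of type $i$.
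\end{definition}

Orienting each edge toward the larger type shows that the realization is $k$-degenerate. If the system is $K$-bounded, its maximum degree is at most $k+K^2/\lambda$. For a set $\mathcal X$ of profiles, let $Z(\mathcal X)$ be the total weight of the independent sets with profile in $\mathcal X$.

\begin{lemma}\label{lem:realize}
For all $K\ge2$, $\eta>0$ and $c>0.849$ there is $k_0$ with the following property. Let $k\ge k_0$, $\lambda=c/k$ and $N\ge1/\lambda$. Take a $K$-bounded system with all loads at most $0.849$, and a point $x\in[1/K,1-1/K]^T$. With probability at least $0.9$, the realization satisfies:
\begin{enumerate}
\item $\log Z(\mathcal X)\le N\big(\sup_{\mathcal X}\Phi+\eta|T|\big)$ for every set $\mathcal X$ of profiles;
\item $\log Z\big(\{x':\|x'-x\|_1\le\eta|T|\}\big)\ge N\big(\Phi(x)-\eta|T|\big)$.
\end{enumerate}
\end{lemma}

Lemma~\ref{lem:realize} is proved in Section~\ref{sec:realize}. In Section~\ref{sec:hard} we couple copies of the ladder to prove Theorem~\ref{thm:hard}.

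\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:cover}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts 2 and 3 are Theorem~\ref{thm:hard} with $c=0.85$.

For part 1, take $\delta=0.0022$, so that $0.85\le(1-\delta)c_\star$. Without $4$-cycles, two distinct closed neighborhoods share at most three vertices. We may therefore take $\theta=3\lambda$, which is at most $\delta/600$ when $k\ge10^6$. By Theorem~\ref{thm:mix} and Fact~\ref{fact:standard}, the Glauber dynamics has gap at least $\delta/(6(1+\lambda)n)\ge1/(3000n)$ and mixes in polynomial time.

The class is closed under deleting vertices, and $Z(G-v)/Z(G)=\mu(v\notin I)\ge1/(1+\lambda)$. Estimating these ratios from samples, one vertex at a time, gives an FPRAS~\cite{JVV86}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cover}]
Let $G$ have maximum degree $\Delta$. Greedily color its edges with $m\le3\Delta^2+1$ colors so that the edges of each $4$-cycle get distinct colors. On $V\times\mathbb Z_2^m$, join $(u,s)$ to $(v,s+e_j)$ whenever $uv$ has color $j$. This is a cover of $G$, and it inherits an acyclic orientation with the same out-degrees.

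A $4$-cycle in the cover would project to a $4$-cycle of $G$ whose four distinct basis vectors sum to zero, which is impossible. So part 1 applies to the cover. A property as in the statement holds for the cover, and hence for $G$. Parts 2 and 3 finish the proof.
\end{proof}

\section{Related works and discussions}

\paragraph{Trees versus graphs}
Weitz~\cite{Wei06} proved that the regular tree is the worst case for the hardcore model under a maximum degree bound. The self-avoiding walk tree from that paper also underlies the results for one-sided degree bounds~\cite{LL15,CLY23} and for the connective constant~\cite{SSSY17}. Sly~\cite{Sly08} constructed a multi-spin system with uniqueness on the regular tree and non-uniqueness on a regular graph of the same degree. That is the closest precedent for our separation. Ours occurs in the hardcore model itself, and it separates tractability from NP-hardness.

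There is no conflict with Weitz's theorem. That theorem needs decay of correlations on a tree under arbitrary boundary conditions, whereas Theorem~\ref{thm:mix} is an $L^2$ statement about finite graphs.

\paragraph{Sparse graphs of unbounded degree}
Hayes~\cite{Hay06} proved rapid mixing under a bound on the spectral radius. Hayes, Vera and Vigoda~\cite{HVV15} used a decomposition into layers to sample colorings of planar graphs. Guo and Zhang~\cite{GZ26} gave an FPRAS for the hardcore model on planar graphs at a small constant fugacity. For bounded degree and girth at least $7$, Efthymiou et al.~\cite{EHSVY19} related the Glauber dynamics to belief propagation.

\paragraph{Methods}
Bochner identities for birth-and-death dynamics are due to Boudou, Caputo, Dai Pra and Posta~\cite{BCDP06}. Section~\ref{sec:poisson} uses the Stein--Chen method~\cite{Che75}. The use of a two-phase gadget to encode a cut problem and to create a bottleneck goes back to~\cite{DFJ02,Sly10,SS14}.

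\paragraph{The bipartite model}
Above the uniqueness threshold, the bipartite hardcore model is \#BIS-hard~\cite{CGG16}. Liu and Yin~\cite{LY26} recently approximated \#BIS in time $\exp(\widetilde O(n^{1/3}))$ on all graphs. For the bipartite graphs in Theorem~\ref{thm:hard} we prove only slow mixing, and not \#BIS-hardness.

\section{Organization of the paper}

Section~\ref{sec:prelim} collects notation and standard facts. Section~\ref{sec:mix} proves the two lemmas behind rapid mixing. Section~\ref{sec:coexist} finds a ladder with two phases, and Section~\ref{sec:realize} transfers free energies to graphs. Section~\ref{sec:hard} proves hardness and slow mixing.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Markov chains}
All logarithms are natural, and $\E$ is expectation under $\mu$ unless stated otherwise. The continuous-time dynamics has generator
\[
\cL f(I)=\sum_{w\in I}\big(f(I-w)-f(I)\big)+\sum_xr_x(I)\nabla_xf(I).
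\]
For every vertex $x$ and function $R$, detailed balance gives
\begin{equation}\label{eq:balance}
\E[r_x(I)R(I+x)]=\E[\one[x\in I]R(I)].
\end{equation}
Hence $\cL$ is self-adjoint in $L^2(\mu)$, and
\begin{equation}\label{eq:dirichlet}
\E[f\cdot(-\cL f')]=\sum_v\E[r_v\nabla_vf\,\nabla_vf'].
\end{equation}
Its \emph{spectral gap} $\gamma$ is the least nonzero eigenvalue of $-\cL$. The law defining $\E^u$ is the hardcore model on $G-N[u]$. So \eqref{eq:balance} also holds for $\E^u$ when $x\notin N[u]$.

The \emph{Glauber dynamics} chooses a uniform vertex and resamples it from its conditional law. Its Dirichlet form is $\frac1n\sum_v\E[r_v(\nabla_vf)^2]/(1+\lambda_v)$, and its spectrum is nonnegative.

\begin{fact}[{see \cite[Theorems 7.4 and 12.4]{LP17}}]\label{fact:standard}
The Glauber dynamics has spectral gap at least $\gamma/((1+\max_v\lambda_v)n)$. Its mixing time is at most the inverse gap times $\log(4/\min_I\mu(I))$. If $\mu(S)\le1/2$ and every transition out of $S$ enters a set $S'$, then the mixing time is at least $\mu(S)/(4\mu(S'))$.
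\end{fact}

\paragraph{Maximum cut}
Let $\MC(Q)$ be the size of a maximum cut of a graph $Q$. Computing it is APX-hard on cubic graphs~\cite{AK00}. Subdividing every edge twice adds exactly two per edge to the maximum cut and removes all triangles. This gives the form we need.

\begin{fact}\label{fact:maxcut}
There is $\alpha>0$ such that it is NP-hard to estimate $\MC(Q)$ within $\alpha|W|$ on triangle-free graphs $Q=(W,F)$ of maximum degree at most $3$.
\end{fact}

\section{Rapid mixing on graphs with small codegrees}\label{sec:mix}

In this section we prove Lemmas~\ref{lem:bochner} and~\ref{lem:local}.

\begin{proof}[Proof of Lemma~\ref{lem:bochner}]
Let $\cL^u$ be the generator on $G-N[u]$. For $I$ with $r_u(I)>0$, subtracting $\cL f(I+u)$ from $\cL f(I)$ term by term gives
\[
\nabla_u(-\cL f)=g_u-\cL^ug_u+\sum_{x\in N[u]}r_xg_x .
\]
By \eqref{eq:dirichlet}, $\E[(\cL f)^2]=\sum_u\E[r_ug_u\nabla_u(-\cL f)]$. The same formula on $G-N[u]$ gives $\E^u[g_u\cdot(-\cL^ug_u)]=\E^u[\Gamma_ug_u]$. The term $x=u$ contributes $r_u^2g_u^2$, and each edge appears twice.
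\end{proof}

For Lemma~\ref{lem:local}, fix $u$ and define, for $v\in N^+(u)$,
\[
n_v:=|I\cap N(v)|,\qquad S_v:=a_v+b_v,\qquad f_v:=\omega_v-X'(a_u).
\]
Under $\E^u$ the vertex $v$ is unoccupied, so $r_v=\lambda_v\one[n_v=0]$. The proof replaces this indicator by $\e^{-S_v}$ and then applies a property of the potential.

\begin{lemma}\label{lem:potential}
On $[0,c_\star]$, the function $X$ is concave, $1/3\le X\le3/5$, and $|X'|\le1$. For all $a,a'\in[0,c_\star]$ and $b\ge0$,
\[
c_\star\e^{-a-b}\Big(\frac{b}{1-X(a)}-X'(a')\Big)\le X(a')-a'X'(a').
\]
\end{lemma}

\begin{lemma}\label{lem:poisson}
Under the hypotheses of Theorem~\ref{thm:mix}, for every function $g$,
\[
\E^u\Big[g^2\sum_{v\in N^+(u)}\lambda_v\big(\one[n_v=0]-\e^{-S_v}\big)f_v\Big]\le\E^u[\Gamma_ug]+91\theta\,\E^u[g^2].
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $\beta:=X(a_u)-a_uX'(a_u)$. By concavity, $\beta\ge X(0)\ge1/3$. With all sums over $v\in N^+(u)$, we have $a_u=\sum_vr_v$ and hence
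\[
\sum_vr_v\omega_v-X(a_u)=\sum_v\lambda_v\big(\one[n_v=0]-\e^{-S_v}\big)f_v+\Big(\sum_v\lambda_v\e^{-S_v}f_v-\beta\Big).
\]
Lemma~\ref{lem:potential} gives $\e^{-S_v}f_v\le\beta/c_\star$. Since $\sum_v\lambda_v\le(1-\delta)c_\star$, the last bracket is at most $-\delta\beta\le-\delta/3$. Multiply by $g^2$ and apply Lemma~\ref{lem:poisson}.
\end{proof}

\subsection{The potential (Proof of Lemma~\ref{lem:potential})}

The first three claims follow from \eqref{eq:X}, since $a-a_\star\in[-0.208,0.645]$ on the domain.

Put $A=c_\star\e^{-a-b}\in(0,c_\star]$. We will show that $Ab\le X(A)(1-X(a))$. This suffices, because concavity then gives
\[
\frac{Ab}{1-X(a)}\le X(A)\le X(a')+X'(a')(A-a').
\]
Since $b=\log(c_\star/A)-a$, the claim is that
\[
D:=X(A)(1-X(a))+Aa+A\log(A/c_\star)\ge0 .
\]
Write $s=A-a_\star$, $t=a-a_\star$ and $h=A\log(A/a_\star)-s$. Then $A\log(A/c_\star)=h+s-\sqrt2A$. In the expansion of $D$, the constant term is $1/4+a_\star^2-\sqrt2a_\star=0$. The coefficient of $s$ is $\kappa/2+a_\star+1-\sqrt2=0$, and that of $t$ is $a_\star-\kappa/2=0$. What remains is
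\[
D=h-0.3s^2+0.3t^2+st\big(1-(\kappa-0.6s)(\kappa-0.6t)\big).
\]
Both $\kappa-0.6s$ and $\kappa-0.6t$ lie in $[0,1]$. The standard inequality $y\log y-y+1\ge3(y-1)^2/(2y+4)$, at $y=A/a_\star$, gives $h\ge s^2/(\kappa+2s/3)\ge1.18s^2$. Therefore
\[
D\ge0.88s^2+0.3t^2-|st|\ge0,
\]
because $4\cdot0.88\cdot0.3>1$. \qed

\subsection{Poisson approximation (Proof of Lemma~\ref{lem:poisson})}\label{sec:poisson}

For an integer $j\ge0$ and $S\ge0$, let $\sigma_j(S)=\int_0^1t^j\e^{-St}\,\mathrm dt$. Integration by parts gives the Stein equation
\begin{equation}\label{eq:stein}
\one[j=0]-\e^{-S}=S\sigma_j(S)-j\sigma_{j-1}(S),
\end{equation}
where the last term is zero for $j=0$. Also $|\sigma_j'|\le\sigma_j$. Substituting $y=t^{j+1}$ and using $t\ge y$ gives
\[
(j+1)\sigma_j(S)\le\int_0^1\e^{-Sy}\,\mathrm dy\le\frac2{1+S}.
\]

On the convex set $[0,c_\star]^2\times[0,\infty)$ define
\[
K_j(a',a,b):=\Big(\frac b{1-X(a)}-X'(a')\Big)\sigma_j(a+b).
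\]
The bracket is at most $\frac52(1+a+b)$ in absolute value. Its partial derivatives in $a'$, $a$ and $b$ are bounded by $\frac65$, $\frac{25}4b$ and $\frac52$. Hence
\begin{equation}\label{eq:K}
|K_j|\le\frac5{j+1},\qquad\|\nabla K_j\|_\infty\le\frac{18}{j+1}.
\end{equation}

Let $p_v(I)=(a_u,a_v,b_v)(I)$ and $B_v=N(v)\setminus N[u]$. Under $\E^u$ we have $n_v=\sum_{x\in B_v}\one[x\in I]$, and $S_v=\sum_{x\in N(v)}r_x$ always. Apply \eqref{eq:stein} with $j=n_v$ and $S=S_v$, and apply \eqref{eq:balance} to each $x\in B_v$ in its second term. The left side of the lemma becomes $T_1+T_2+T_3$, where
\begin{align*}
T_1&=\sum_v\lambda_v\sum_{x\in N(v)\cap N[u]}\E^u\big[r_x\,g(I)^2K_{n_v}(p_v(I))\big],\\
T_2&=\sum_v\lambda_v\sum_{x\in B_v}\E^u\big[r_x\,g(I+x)^2\big(K_{n_v}(p_v(I))-K_{n_v}(p_v(I+x))\big)\big],\\
T_3&=\sum_v\lambda_v\sum_{x\in B_v}\E^u\big[r_x\big(g(I)^2-g(I+x)^2\big)K_{n_v}(p_v(I))\big].
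\end{align*}
Here $v$ ranges over $N^+(u)$, so $\sum_v\lambda_v\le1$. The quantities $r_x$ and $n_v$ are evaluated at $I$. Another use of \eqref{eq:balance} gives
\begin{equation}\label{eq:envelope}
\sum_{x\in B_v}\E^u\Big[\frac{r_x\,g(I+x)^2}{n_v+1}\Big]=\E^u\big[g^2\one[n_v\ge1]\big]\le\E^u[g^2].
\end{equation}

\emph{The first term.} Since $\lambda(N(v)\cap N[u])\le\theta$, the bound \eqref{eq:K} gives $T_1\le5\theta\,\E^u[g^2]$.

\emph{The second term.} Adding $x$ changes only the rates in $N[x]$. For $x\in B_v$ we have $x\ne u$ and $x\ne v$. So $a_u$ changes by at most $\theta$, and $a_v$ and $b_v$ change by at most $\theta$ in total. By \eqref{eq:K} and \eqref{eq:envelope}, $T_2\le36\theta\,\E^u[g^2]$.

\emph{The third term.} For $\tau=10\theta$,
\[
|g(I)^2-g(I+x)^2|\le2|\nabla_xg|\,|g(I+x)|+(\nabla_xg)^2\le\tau g(I+x)^2+(1+1/\tau)(\nabla_xg)^2 .
\]
By \eqref{eq:K} and \eqref{eq:envelope}, the first summand contributes at most $50\theta\,\E^u[g^2]$. For the second, exchange the sums. For each $x\notin N[u]$, the vertices $v\in N^+(u)$ adjacent to $x$ have total fugacity at most $\theta$. So the second summand contributes at most
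\[
5\theta(1+1/\tau)\,\E^u[\Gamma_ug]=\big(5\theta+\tfrac12\big)\E^u[\Gamma_ug]\le\E^u[\Gamma_ug].
\]
Adding the three bounds proves the lemma. \qed

\section{A ladder with two phases}\label{sec:coexist}

In this section we prove Lemma~\ref{lem:coexist}. We find a critical point of the free energy that is not a local maximum. We then show that this forces two global maxima for some choice of masses that is still within the load bound.

Let $\ell=101$ and $\psi(t)=t/(1-\e^{-t})$. The function $\psi$ is increasing, and it is the derivative of $\log(\e^t-1)$ with respect to $\log t$. Fix the constants
\[
L=\log1.73,\qquad U=\log1.346,\qquad p=\frac{0.73}{2.076},\qquad
\rho=\frac{U(1-p)}{3p\,\psi(L)},\qquad z^\circ=\frac L{(1-p)^3}.
\]
They satisfy
\begin{equation}\label{eq:constants}
\e^L-1=\frac p{1-p}\,\e^U,\qquad p\,\psi(L)=\frac{5L}6,\qquad
3\rho z^\circ=\frac{6U}{5(1-p)^2}<0.8483 .
\end{equation}
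For numerical checks, $L=0.548121\ldots$, $U=0.297137\ldots$ and $p=0.351637\ldots$.

For masses $z\in(0,\infty)^{\ell+1}$, the ladder with this $\rho$ has free energy
\[
\Phi_z(x)=\sum_{i=0}^\ell\rho^i\big(H(x_i)+x_i\log(\e^{L_i}-1)\big),\qquad L_i:=z_i(1-x_{i-1})^3,\quad x_{-1}:=0 .
\]
Type $i<\ell$ has load $3\rho z_{i+1}$, and type $\ell$ has load zero. Define $\bar z>z^\circ$ by $3\rho\bar z=0.8485$, and let $\mathcal U=(0,\bar z)^{\ell+1}$.

\subsection{Critical points}

Every maximizer of $\Phi_z$ lies in the open cube. Indeed, suppose $x_j=1$ at a point where $\Phi_z$ is finite. Then $j=\ell$ or $x_{j+1}=0$. Lowering $x_j$ by a small $t$ gains $\rho^jt\log(1/t)-O(t)>0$. So all coordinates of a maximizer are below $1$, and all $L_i$ are positive. Raising a zero coordinate by $t$ now gives the same gain.

In the open cube, the equation $\partial_i\Phi_z=0$ reads
\begin{equation}\label{eq:critical}
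\e^{L_i}-1=\frac{x_i}{1-x_i}\exp\Big(\frac{3\rho\,x_{i+1}\psi(L_{i+1})}{1-x_i}\Big),
\end{equation}
where the exponential is absent for $i=\ell$. These equations can be read in two directions.

\emph{From the top.} Given $x$, they determine $L_\ell,\dots,L_0$ in turn, and hence $z$. So $x$ is critical for $\Phi_z$ if and only if $z=\zeta(x)$, for a continuous map $\zeta\colon(0,1)^{\ell+1}\to(0,\infty)^{\ell+1}$. By downward induction, each $L_i$ is nondecreasing in every coordinate of $x$. The same is then true of $\zeta_i(x)=L_i/(1-x_{i-1})^3$.

\emph{From the bottom.} Given $z$ and $x_0,\dots,x_i$, both $L_i$ and $L_{i+1}$ are known, and equation $i$ determines $x_{i+1}$. So distinct critical points of $\Phi_z$ differ in coordinate $0$.

\subsection{An unstable critical point}

\begin{lemma}\label{lem:unstable}
There is $x^\circ$ with $\zeta(x^\circ)\in\mathcal U$ that is not a local maximum of $\Phi_{\zeta(x^\circ)}$.
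\end{lemma}

\begin{proof}
Put $x_i^\circ=p$ for $i<\ell$, and $x^\circ_\ell=1-\e^{-5L/6}$. The top equation of \eqref{eq:critical} gives $L_\ell=5L/6$. Therefore $x_\ell^\circ\psi(L_\ell)=L_\ell=p\,\psi(L)$. By \eqref{eq:constants} and the definition of $\rho$, the remaining equations give $L_i=L$ for all $i<\ell$. Hence
\[
\zeta(x^\circ)=(L,z^\circ,\dots,z^\circ,5z^\circ/6)\in\mathcal U .
\]

Let $\varphi(t)=\log(\exp(z^\circ(1-t)^3)-1)$ and write $\psi=\psi(L)$. Then
\[
\varphi'(p)=-\frac{3\psi}{1-p},\qquad\varphi''(p)=\frac{6\psi-9\psi^2\e^{-L}}{(1-p)^2}.
\]
On the $99$ coordinates $1,\dots,\ell-2$, the Hessian of $\Phi_{\zeta(x^\circ)}$ at $x^\circ$ is tridiagonal, with
\[
\partial_i^2\Phi=-\frac{\rho^i}{p(1-p)}+\rho^{i+1}p\,\varphi''(p),\qquad\partial_i\partial_{i+1}\Phi=\rho^{i+1}\varphi'(p).
\]
Multiply its $(i,j)$ entry by $p(1-p)\rho^{-(i+j)/2}$, which preserves the signs of the eigenvalues. The result has a constant diagonal $d_0$ and a constant off-diagonal $-d_1$, where
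\[
d_0=-1+Up\,(2-3\psi\e^{-L})>-1.0265,\qquad d_1=\sqrt{\tfrac52UL(1-p)}>0.5137 .
\]
Its largest eigenvalue is
\[
d_0+2d_1\cos(\pi/100)>-1.0265+1.0274\cdot0.9995>0. \qedhere
\]
\end{proof}

\subsection{From instability to coexistence (Proof of Lemma~\ref{lem:coexist})}

Suppose that $\Phi_z$ has a unique maximizer $x(z)$ for every $z\in\mathcal U$. The function $\Phi_z(x)$ is jointly upper semicontinuous, and it is continuous in $z$ for interior $x$. So if $z^{(j)}\to z$ in $\mathcal U$, every limit point of $x(z^{(j)})$ maximizes $\Phi_z$. Thus $z\mapsto x(z)$ is continuous. It is injective, because $\zeta(x(z))=z$.

Let $\mathcal R=\zeta^{-1}(\mathcal U)$, and let $\mathcal M\subseteq\mathcal R$ be the image of $z\mapsto x(z)$.
\begin{itemize}
\item $\mathcal R$ is connected. By the monotonicity of $\zeta$, any two of its points are joined within $\mathcal R$ to their coordinatewise minimum.
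\item $\mathcal M$ is open. This is Brouwer's invariance of domain theorem: a continuous injection from an open subset of $\mathbb R^d$ into $\mathbb R^d$ has open image.
\item $\mathcal M$ is closed in $\mathcal R$. If $x(z^{(j)})\to x\in\mathcal R$, then $z^{(j)}\to\zeta(x)\in\mathcal U$, so $x=x(\zeta(x))$.
\end{itemize}
Hence $\mathcal M=\mathcal R$. In particular $x^\circ$ maximizes $\Phi_{\zeta(x^\circ)}$, contradicting Lemma~\ref{lem:unstable}.

So some $z\in\mathcal U$ has two maximizers. They are interior critical points, and therefore differ in coordinate $0$. All loads are below $3\rho\bar z=0.8485$. \qed

\section{Realizing a block system by a graph}\label{sec:realize}

In this section we prove Lemma~\ref{lem:realize}. Expectations are now over the random picks. Implied constants depend only on $K$ and $c$. The symbol $o(1)$ denotes a quantity that tends to zero as $k\to\infty$, uniformly in the system, in $x$, and in $N\ge1/\lambda$.

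Consider the graph before the deletions. Let $A$ be a set of blocks with profile $x'$. For a block $B$ of type $i$, let $a_B(A)$ be the number of vertices of $B$ that picked no block of $A$. For fixed $A$, these numbers are independent, and $a_B(A)\sim\mathrm{Bin}(n_i,q_i(x'))$. The independent sets whose active blocks are exactly $A$ have total weight
\begin{equation}\label{eq:ZA}
Z_A=\prod_{B\in A}\big((1+\lambda)^{a_B(A)}-1\big).
\end{equation}

\subsection{The upper bound}

For a block of type $i$ we have $\E[(1+\lambda)^{a_B(A)}]=(1+\lambda q_i(x'))^{n_i}\le\e^{z_iq_i(x')}$. There are at most $\exp(\sum_iM_iH(x_i'))$ sets $A$ with profile $x'$. We also have $0\le M_i-\nu_iN<1$, and each bracket in the definition of $\Phi$ is bounded above by a constant. Hence the expected weight of the profile $x'$ is at most $\exp(N\Phi(x')+O(|T|))$.

The number of profiles is $\prod_i(M_i+1)=\e^{o(1)N|T|}$. By Markov's inequality and a union bound, with probability at least $0.95$ every profile $x'$ has weight at most $\exp(N\Phi(x')+o(1)N|T|)$. Deleting vertices only lowers these weights. Summing over $\mathcal X$ proves the first claim.

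\subsection{The lower bound}

Let $s_i=\lfloor x_iM_i\rfloor$, and let $\cA$ be the family of sets of blocks with exactly $s_i$ blocks of each type $i$. Then
\[
\log|\cA|\ge N\sum_i\nu_iH(x_i)-o(1)N|T|.
\]
For $A\in\cA$, call a block $B\in A$ \emph{bad} if it is deleted or if $a_B(A)<\E[a_B(A)]-\lambda^{-3/4}$.

The number of times a block is picked is a sum of independent indicators. By the load bound, its mean is at most $(0.849+o(1))/\lambda$, while $k=c/\lambda$. By Chebyshev's inequality, the block is deleted with probability $O(\lambda)$. Since $a_B(A)$ has variance $O(1/\lambda)$, the second event has probability $O(\lambda^{1/2})$. So each $A\in\cA$ has $O(\lambda^{1/2})N|T|$ bad blocks in expectation. Apply Markov's inequality twice. With probability at least $0.95$, at least half of the sets $A\in\cA$ have at most $\lambda^{1/4}N|T|$ bad blocks.

Take such an $A$ and remove its bad blocks to get $A'$. The blocks of $A'$ survive the deletions, so \eqref{eq:ZA} gives the weight of $A'$ in the final graph. Moreover $a_B(A')\ge a_B(A)$. Each block of type $i$ in $A'$ therefore contributes a factor at least $\e^{z_iq_i(x)}-1-o(1)$. Since $q_i(x)\ge K^{-K}$, the numbers $\log(\e^{z_iq_i(x)}-1)$ are bounded. It follows that
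\[
\log Z_{A'}\ge N\sum_i\nu_ix_i\log\big(\e^{z_iq_i(x)}-1\big)-o(1)N|T|.
\]
The profile of $A'$ is within $\ell^1$-distance $o(1)|T|$ of $x$. Each $A'$ arises from at most $\e^{o(1)N|T|}$ sets $A$, because $A\setminus A'$ has at most $\lambda^{1/4}N|T|$ of the $O(N|T|)$ blocks. Summing $Z_{A'}$ over the distinct sets $A'$ proves the second claim. \qed

\section{Hardness and slow mixing}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard}. Fix the ladder of Lemma~\ref{lem:coexist}, with free energy $\Phi$ and maximum value $\Phi^*$. Its set of maximizers is compact. Let $x^+$ and $x^-$ be maximizers with the largest and the smallest coordinate $0$, and put
\[
m=\frac{x_0^++x_0^-}2,\qquad d=\frac{x_0^+-x_0^-}2>0,\qquad\beta=\psi(z_0).
\]

\subsection{Coupling ladders along a graph}

Let $Q=(W,F)$ be a graph of maximum degree at most $3$ with an ordered vertex set, and let $\varepsilon>0$ be a small rational. Build a block system $\cS_Q$ as follows.
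\begin{enumerate}
\item Take one copy of the ladder for each $w\in W$. Order the types $(i,w)$ lexicographically.
\item For each edge $w'w$ with $w'<w$, add the entry $((0,w'),\varepsilon)$ to the list of type $(0,w)$.
\item Replace the mass of type $(0,w)$ by the number $z_0^w$ satisfying
\[
\log(\e^{z_0^w}-1)=\log(\e^{z_0}-1)+\varepsilon\beta m\deg(w).
\]
\end{enumerate}
Each load changes by $O(\varepsilon)$. So for small $\varepsilon$, all loads are at most $0.849$. There is also a constant $K$, independent of $Q$ and $\varepsilon$, such that $\cS_Q$ is $K$-bounded and $x^\pm\in[1/K,1-1/K]^{\ell+1}$.

Write a point as $x=(x^w)_{w\in W}$, and put $y_w=x_0^w-m$. Only the terms of the types $(0,w)$ have changed. A Taylor expansion gives
\[
\log\Big(\exp\Big(z_0^w\prod_{w'<w,\,w'w\in F}(1-\varepsilon x_0^{w'})\Big)-1\Big)
=\log(\e^{z_0}-1)+\varepsilon\beta\Big(m\deg(w)-\sum_{w'<w,\,w'w\in F}x_0^{w'}\Big)+O(\varepsilon^2).
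\]
Multiply by $x_0^w$ and sum over $w$. Uniformly in $x$, the free energy of $\cS_Q$ is
\begin{equation}\label{eq:coupled}
\Phi_Q(x)=\sum_{w\in W}\Phi(x^w)+\varepsilon\beta\Big(m^2|F|-\sum_{ww'\in F}y_wy_{w'}\Big)+O(\varepsilon^2|W|).
\end{equation}

Every edge of a realization joins the types $(i,w)$ and $(i+1,w)$, or the types $(0,w)$ and $(0,w')$ with $ww'\in F$. So the realization is triangle-free when $Q$ is, and bipartite when $Q$ is.

\subsection{NP-hardness}

Define
\[
V_Q:=|W|\Phi^*+\varepsilon\beta\big(m^2|F|+d^2(2\MC(Q)-|F|)\big).
\]
Choosing $x^w\in\{x^+,x^-\}$ according to a maximum cut gives a point with $\Phi_Q\ge V_Q-O(\varepsilon^2|W|)$.

For the upper bound, take any $x$ and let $\bar y_w$ be the projection of $y_w$ onto $[-d,d]$. A multilinear function on a cube is maximized at a vertex. Since $Q$ has degrees at most $3$ and $|y_w|\le1$,
\[
-\sum_{ww'\in F}y_wy_{w'}\le d^2(2\MC(Q)-|F|)+3\sum_w|y_w-\bar y_w|.
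\]
The quantity $|y_w-\bar y_w|$ is a continuous function of $x^w$ that vanishes on the maximizers of $\Phi$. By compactness and upper semicontinuity,
\[
\sup_{x^w}\big(\Phi(x^w)+3\varepsilon\beta|y_w-\bar y_w|\big)\le\Phi^*+o(\varepsilon)\qquad\text{as }\varepsilon\to0 .
\]
Thus $\sup\Phi_Q\le V_Q+o(\varepsilon)|W|$, uniformly in $Q$.

Let $\alpha$ be the constant of Fact~\ref{fact:maxcut}. First fix $\varepsilon$ so that the two errors above are at most $\frac12\alpha\varepsilon\beta d^2|W|$. Then fix $\eta$ with $\eta(\ell+1)\le\frac12\alpha\varepsilon\beta d^2$. Take $k\ge k_0$ from Lemma~\ref{lem:realize}, and let $N=\lceil1/\lambda\rceil$.

Given a triangle-free $Q$, the realization $G$ of $\cS_Q$ can be sampled in polynomial time. It is triangle-free and $k$-degenerate, it has bounded degree, and it has $O(|W|)$ vertices. With probability at least $0.9$,
\[
\big|N^{-1}\log Z(G)-V_Q\big|\le\alpha\varepsilon\beta d^2|W|.
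\]
The coefficient of $\MC(Q)$ in $V_Q$ is $2\varepsilon\beta d^2$, and the remaining terms of $V_Q$ are known. For a small enough $\xi$, an approximation of $Z(G)$ within a factor $\e^{\xi n}$ therefore estimates $\MC(Q)$ within $\alpha|W|$. This would put NP in BPP, and hence give $\mathrm{NP}=\mathrm{RP}$. Part 1 of Theorem~\ref{thm:hard} follows.

\subsection{Slow mixing on bipartite graphs}

Let $Q$ be a single edge on $W=\{1,2\}$, so that the realization is bipartite. Put $\Phi_0=2\Phi^*+\varepsilon\beta m^2$. By \eqref{eq:coupled},
\[
\Phi_Q(x^+,x^-),\ \Phi_Q(x^-,x^+)\ge\Phi_0+\varepsilon\beta d^2-O(\varepsilon^2),
\qquad
\sup_{x:\,x_0^1=x_0^2}\Phi_Q(x)\le\Phi_0+O(\varepsilon^2).
\]
Fix $\varepsilon$ so that these bounds differ by at least $\varepsilon\beta d^2/2$. Fix $\eta$ so that $\eta|T|<\min\{d,\varepsilon\beta d^2/8\}$, and take $k$ large.

For an independent set, let $Y$ be the number of active blocks of type $(0,1)$ minus the number of active blocks of type $(0,2)$. Apply Lemma~\ref{lem:realize} at the two points $(x^+,x^-)$ and $(x^-,x^+)$. For every $N\ge1/\lambda$, with probability at least $0.8$ the realization satisfies
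\[
\mu(Y=0)\le\e^{-\varepsilon\beta d^2N/4}\min\{\mu(Y>0),\mu(Y<0)\}.
\]
One step of the Glauber dynamics changes $Y$ by at most one. Apply Fact~\ref{fact:standard} to the lighter of the sets $\{Y>0\}$ and $\{Y<0\}$, with $S'=\{Y=0\}$. The mixing time is $\exp(\Omega(N))$, while $n=O(N)$. Letting $N\to\infty$ proves part 2 of Theorem~\ref{thm:hard}. \qed

\end{document}
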